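\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{{\rm M}^1}

\begin{document}

\noindent{\bf\large Heyde theorem on an arbitrary locally compact Abelian group:\\
a necessary and sufficient condition}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}

\medskip

\noindent Let $X$ be a second countable locally compact Abelian group, let
$G=\{x\in X:2x=0\}$, and let $\alpha$ be a topological automorphism of $X$ such
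that $K=\Ker(I+\alpha)$ has no elements of order 2. Consider independent
$X$-valued random variables $\xi_1,\xi_2$ with nonvanishing characteristic
functions for which $\xi_1+\alpha\xi_2$ is conditionally symmetric given
$\xi_1+\xi_2$. We find a necessary and sufficient condition on $(X,\alpha)$ under
which the distribution of each $\xi_j$ must be a convolution of a Gaussian
distribution, a distribution on $K$ and a distribution on $G$. The condition
holds whenever $X$ contains no 2-dimensional torus. For finite-dimensional $X$ it
means that there is no $\alpha$-invariant torus on which all eigenvalues of
$\alpha$ are negative. As a consequence we solve a problem of Feldman on the
groups for which the Heyde theorem holds.

\section{Introduction}

Heyde's theorem (\cite{He}, \cite[\S\,13.4.1]{KLR}) singles out the Gaussian laws
on the line by the requirement that one linear form of independent random
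variables be conditionally symmetric given another. On a locally compact Abelian
group $X$ the question for two variables takes the following form. Let $\alpha$
be a topological automorphism of $X$, and let $\xi_1,\xi_2$ be independent
$X$-valued random variables with distributions $\mu_1,\mu_2$. We call
$(\mu_1,\mu_2)$ a \emph{Heyde pair} if the characteristic functions of $\mu_j$
have no zeros and the conditional distribution of $L_2=\xi_1+\alpha\xi_2$ given
$L_1=\xi_1+\xi_2$ is symmetric. Throughout the article $I$ is the identity
automorphism and
$$
K=\Ker(I+\alpha),\qquad G=\{x\in X:2x=0\}.
$$
The symmetry holds trivially for any two distributions on $G$ and for two equal
distributions on $K$. Accordingly, we say that \emph{the Heyde theorem holds for
$(X,\alpha)$} if every Heyde pair has the form
\begin{equation}\label{form}
\mu_j=\gamma_j*\omega_j*\lambda_j,\qquad j=1,2,
\end{equation}
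where $\gamma_j$ is Gaussian, $\omega_j$ is supported in $K$, and $\lambda_j$ is
supported in $G$.

The closest earlier results are due to Feldman. Under the condition
\begin{equation}\label{K0}
K=\{0\}
\end{equation}
he proved the Heyde theorem for groups without elements of order 2 \cite{F18} and
for groups whose connected component of zero has dimension 1 \cite{F23}. In
\cite{F23} he asked for a description of all groups on which the theorem holds
for every $\alpha$ satisfying (\ref{K0}). He then proved it, again under
(\ref{K0}), for all groups containing no 2-dimensional torus, and gave a
counterexample on the 2-dimensional torus \cite{F24}. In another direction,
condition (\ref{K0}) was removed for some classes of groups without elements of
order 2. These include finite groups \cite{F22}, totally disconnected groups, and
the groups $\R^n\times D$ with $D$ totally disconnected and consisting of compact
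elements \cite{F25}.

We put no restriction on $X$, and we replace (\ref{K0}) by the weaker condition
\begin{equation}\label{H}
K\cap G=\{0\}.
\end{equation}
If $X$ has no elements of order 2, then every automorphism satisfies (\ref{H}).
Our main result, Theorem \ref{main}, determines all pairs $(X,\alpha)$ satisfying
(\ref{H}) for which the Heyde theorem holds. It has the following consequences.
\begin{itemize}
\item If $X$ contains no 2-dimensional torus, the Heyde theorem holds for every
$\alpha$ satisfying (\ref{H}). In particular, it holds for every automorphism of
every group without elements of order 2 (Corollary \ref{notorus}).
\item If $X$ is finite-dimensional and (\ref{H}) holds, the Heyde theorem fails
exactly when $X$ contains an invariant torus on which all eigenvalues of $\alpha$
are negative. When it holds, one can take $\omega_1=\omega_2$ (Theorem
\ref{findim}). Both assertions are false in infinite dimension (Remark
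\ref{infdim}).
\item The groups asked for in \cite{F23} are those which contain no
2-dimensional torus, together with those which have no automorphism satisfying
(\ref{K0}) (Theorem \ref{problem}).
\end{itemize}
Condition (\ref{H}) cannot be omitted (Remark \ref{sharp}); without it we prove a
weaker statement (Proposition \ref{anyalpha}). Besides the usual finite difference
method, the proof uses a factorization theorem for positive definite functions.
That theorem rests on an inequality of Regev and Stephens-Davidowitz \cite{RS}
for Gaussian sums over lattices.

We use the duality and structure theory from \cite{HR}. The group $X$ is always
second countable, $Y$ is its character group, $(x,y)$ is the value of $y\in Y$ at
$x\in X$, and $A$ is the automorphism of $Y$ adjoint to $\alpha$. We write $\T$
for the circle group, and ``$X$ contains $\T^n$'' means that $X$ has a subgroup
topologically isomorphic to $\T^n$. The group $X$ is finite-dimensional if its
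connected component of zero is. Equivalently, the continuous homomorphisms
$Y\to\R$ form a finite-dimensional space. For a function $f$ on $Y$ without zeros
put
$$
D_af(y)=f(y+a)/f(y).
$$

The set of distributions supported in a closed subgroup $F$ is denoted by
$\M(F)$. We write $\hat\mu$ for the characteristic function of $\mu$ and
$\bar\mu$ for the image of $\mu$ under $x\mapsto-x$. A \emph{quadratic form} is a
continuous function $\varphi\ge0$ on $Y$ with
$\varphi(u+v)+\varphi(u-v)=2\varphi(u)+2\varphi(v)$. The associated symmetric
biadditive function is written $\varphi(u,v)$, so that $\varphi(y,y)=\varphi(y)$.
A distribution $\gamma$ is Gaussian if $\hat\gamma(y)=(x,y)e^{-\varphi(y)}$ for
some $x\in X$ and some quadratic form $\varphi$ \cite[Chapter IV]{Pa}.

\section{A factorization theorem for positive definite functions}

Let $H$ be a real Hilbert space. For a closed subgroup $M$ of a
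finite-dimensional subspace of $H$, with Haar measure $da$, put
$$
\rho_M(x)=\int_Me^{-|x+a|^2}\,da,\qquad
\theta_M(x)=\frac{\rho_M(x)}{\rho_M(0)},\qquad x\in H.
$$
For an arbitrary subgroup $\Lambda\subset H$ let $\mathcal M(\Lambda)$ be the
family of closures of its finitely generated subgroups, directed by inclusion,
and put
$$
\theta_\Lambda(x)=\sup_{M\in\mathcal M(\Lambda)}\theta_M(x).
$$
(By Lemma \ref{theta}(b) below, the two definitions agree when both apply.) We
call $\Lambda$ \emph{$\theta$-dense} in $H$ if $\theta_\Lambda\equiv1$.
Proposition \ref{dense} below compares this notion with ordinary density.

\begin{theorem}\label{fact}
Let $W$ be a subgroup of an Abelian group $Y$, and let $\iota:W\to H$ be a
homomorphism with $\theta$-dense image. Let $f$ be a positive definite function
on $Y$ without zeros, $f(0)=1$. Suppose that
\begin{equation}\label{quasi}
f(y+a)=f(y)\exp\{-2B(a,y)-|\iota a|^2\},\qquad a\in W,\ y\in Y,
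\end{equation}
where $B:W\times Y\to\R$ is biadditive. Then $\iota$ extends to a homomorphism
$J:Y\to H$ such that $B(a,y)=\langle\iota a,Jy\rangle$ and the function
$h(y)=f(y)e^{|Jy|^2}$ is positive definite and $W$-invariant.
\end{theorem}

The proof requires two lemmas.

\begin{lemma}\label{integr}
Let $Y$ be an Abelian group and $M$ a locally compact Abelian group. Let $F$ be
positive definite on $Y\times M$, with $F(y,\cdot)$ continuous and integrable for
each $y$. Then $y\mapsto\int_MF(y,a)\,da$ is positive definite.
\end{lemma}

\begin{proof}
The function $a\mapsto\sum_{i,k}c_i\bar c_kF(y_i-y_k,a)$ is continuous,
integrable and positive definite. Hence its integral is nonnegative.
\end{proof}

For lattices, parts (a) and (b) of the next lemma are due to Regev and
Stephens-Davidowitz \cite[Theorem 2.1 and \S\,4]{RS}. We include their short
argument.

\begin{lemma}\label{theta}
Let $M\subset M'$ be closed subgroups of a finite-dimensional subspace of $H$,
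and let $x,w\in H$. Then

{\rm(a)} $\theta_M(x+w)\theta_M(x-w)\ge\theta_M(x)^2\theta_M(w)^2$;

{\rm(b)} $\theta_M(x)\le\theta_{M'}(x)$;

{\rm(c)} $\theta_M$ is even, $M$-invariant and positive definite, and
$e^{-|x|^2}\le\theta_M(x)\le1$;

{\rm(d)} if $nw\in M$ for a natural $n$, then
$\theta_M(x+w)\ge\theta_M(x)\theta_M(w)^{2n}$.
\end{lemma}

\begin{proof}
(a) We have $M=E\oplus L$, where $E$ is a subspace and $L\subset E^\perp$ is
discrete. Moreover $\theta_M(x)=\theta_L(Px)$, where $P$ is the orthogonal
projection onto $E^\perp$. So we may assume that $M$ is discrete, with counting
measure. For a coset $c\in M/2M$ put $\sigma_c(z)=\sum_{a\in c}e^{-|z+a|^2/2}$.
The substitution $(a,b)\mapsto(a+b,a-b)$ and the parallelogram law give
$$
\rho_M(x)\rho_M(w)=\sum_{c}\sigma_c(x+w)\sigma_c(x-w).
$$
In particular $\sum_c\sigma_c(z)^2=\rho_M(z)\rho_M(0)$, and (a) follows from the
Cauchy--Schwarz inequality.

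(b) By (a), $\rho_M(x+w)+\rho_M(x-w)\ge2\theta_M(x)\rho_M(w)$. Integrating over
$w\in M'/M$ we get $\rho_{M'}(x)\ge\theta_M(x)\rho_{M'}(0)$.

(c) Evenness and invariance are clear. Positive definiteness, and with it the
upper bound, follows from Lemma \ref{integr}. The lower bound is (b) for
$\{0\}\subset M$.

(d) Put $d_k=\log\theta_M(x+(k+1)w)-\log\theta_M(x+kw)$. By (a),
$d_k-d_{k-1}\ge2\log\theta_M(w)$. The sum of $n$ consecutive $d_k$ is zero, so
$d_k\ge0$ for some $k$ with $-n<k\le0$. Hence $d_0\ge2n\log\theta_M(w)$.
\end{proof}

By (b), $\theta_\Lambda$ is the limit of the increasing net
$(\theta_M)_{M\in\mathcal M(\Lambda)}$. So it is even, $\Lambda$-invariant and
positive definite, and it satisfies the bounds in (c). Consequently each of the
functions $\theta=\theta_M,\theta_\Lambda$ satisfies
\begin{equation}\label{lip}
|\theta(x)-\theta(x')|^2\le2\bigl(1-\theta(x-x')\bigr)\le2|x-x'|^2 .
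\end{equation}

\begin{proof}[Proof of Theorem \ref{fact}]
Put $\Lambda=\iota(W)$ and $C_y=-\log|f(y)|$. It follows from (\ref{quasi}) that
$f(a)=e^{-|\iota a|^2}$ and $B(a,b)=\langle\iota a,\iota b\rangle$ for
$a,b\in W$.

1. Since $|f(y\pm na)|\le1$, we have $2|B(a,y)|\le n|\iota a|^2+C_y/n$ for all
natural $n$. Therefore $\iota a\mapsto B(a,y)$ is a well-defined continuous
homomorphism $\Lambda\to\R$, and it extends to $\overline\Lambda$. On each
$M\in\mathcal M(\Lambda)$ it has the form $\langle\cdot,y_M\rangle$ for a unique
$y_M$ in the linear span of $M$. The map $y\mapsto y_M$ is additive. If
$M\subset M'$, then $y_M$ is the orthogonal projection of $y_{M'}$ onto the span
of $M$.

Define
$$
F(y,x)=f(y)\exp\{-2\langle x,y_M\rangle-|x|^2\},\qquad y\in Y,\ x\in M.
$$
If $a\in W$ and $\iota a\in M$, then $F(y,\iota a)=f(y+a)$. Such elements
$\iota a$ are dense in $M$, so $F$ is positive definite on $Y\times M$. By Lemma
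\ref{integr}, the function
$$
h_M(y)=\frac1{\rho_M(0)}\int_MF(y,x)\,dx=f(y)e^{|y_M|^2}\theta_M(y_M)
$$
is positive definite. Also $h_M(0)=1$, so $|h_M|\le1$.

2. We show that $|y_M|^2\le C_y$. Let $w=\iota a/n$, where $a\in W$ and $n$ is
natural, and let $M$ contain $\iota a$. By Lemma \ref{theta}(d) and (c),
$$
\theta_M(y_M)\ge\theta_M(y_M-w)\theta_M(w)^{2n}\ge e^{-|y_M-w|^2}\theta_M(w)^{2n}.
$$
Together with $|h_M(y)|\le1$ this gives
$$
2B(a,y)/n-|w|^2\le C_y-2n\log\theta_M(w).
$$
Let $M$ increase. Since $\Lambda$ is $\theta$-dense, we obtain
$2B(a,y)/n-|w|^2\le C_y$. Now fix $M$. The vectors $w=\iota a/n$ with
$\iota a\in M$ are dense in the span of $M$, and for them
$B(a,y)/n=\langle w,y_M\rangle$. Letting $w\to y_M$ we get $|y_M|^2\le C_y$.

3. For $M\subset M'$ we have $|y_{M'}-y_M|^2=|y_{M'}|^2-|y_M|^2$. Hence the
bounded net $(y_M)$ converges to a vector $Jy$. The map $J$ is additive, it
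extends $\iota$, and $B(a,y)=\langle\iota a,Jy\rangle$. Since $\theta_M(Jy)\to1$,
(\ref{lip}) gives $\theta_M(y_M)\to1$. Thus $h_M\to h$ pointwise, and $h$ is
positive definite. The $W$-invariance of $h$ follows from (\ref{quasi}).
\end{proof}

\begin{proposition}\label{dense}
A dense subgroup of $H$ is $\theta$-dense. If
$\langle\ell,\Lambda\rangle\subset\Z$ for some nonzero $\ell\in H$, then
$\Lambda$ is not $\theta$-dense. In particular, if $\dim H<\infty$, then a
subgroup is $\theta$-dense if and only if it is dense.
\end{proposition}

\begin{proof}
The first assertion holds because $\theta_\Lambda$ is continuous and equals 1 on
$\Lambda$. For the second, take $M\in\mathcal M(\Lambda)$ and let $M'$ consist of
all $a$ in the span of $M\cup\{\ell\}$ with $\langle\ell,a\rangle\in\Z$. For
$x=\ell/(2|\ell|^2)$ we have
$$
\theta_M(x)\le\theta_{M'}(x)=\sum_{n\in\Z}e^{-(n+1/2)^2/|\ell|^2}\Big/
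\sum_{n\in\Z}e^{-n^2/|\ell|^2}.
$$
The right-hand side does not depend on $M$, and it is less than 1 by the Poisson
summation formula. The last assertion follows from Kronecker's theorem.
\end{proof}

The next statement will supply counterexamples when $\theta$-density fails.

\begin{proposition}\label{bad}
Let $\Lambda$ be a subgroup of $H$ whose linear span is dense.

{\rm(a)} If $\Lambda$ is not $\theta$-dense, then $\theta_{2c\Lambda}(x_0)<1$ for
some $c>0$ and $x_0\in c\Lambda$.

{\rm(b)} For each $x_0\in\Lambda$ the function
$e^{-|x|^2}\theta_{2\Lambda}(x-x_0)$ is positive definite on $\Lambda$.
\end{proposition}

\begin{proof}
(a) Assume the contrary and put $\Lambda_k=2^{-k}\Lambda$. Then
$\theta_{\Lambda_k}=1$ on $\Lambda_{k+1}$, so $\theta_{\Lambda_k}$ is
$\Lambda_{k+1}$-invariant by (\ref{lip}). Let $F\subset\Lambda_{k+1}$ be a
finitely generated subgroup, and let $C$ be a set of representatives of the
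finite group $F/2F$. If $M\in\mathcal M(\Lambda_k)$ contains $2F$, then $M+F$ is
closed and
$$
\theta_{\overline F}(x)\le\theta_{M+F}(x)
=\frac{\sum_{w\in C}\theta_M(x+w)}{\sum_{w\in C}\theta_M(w)} .
$$
As $M$ increases, the right-hand side tends to $\theta_{\Lambda_k}(x)$. Hence
$\theta_{\Lambda_{k+1}}=\theta_{\Lambda_k}$ for all $k\ge0$. So
$\theta_\Lambda=1$ on $\bigcup_k\Lambda_k$, which is dense in $H$. Therefore
$\theta_\Lambda\equiv1$, a contradiction.

(b) Let $M\in\mathcal M(\Lambda)$ contain $x_0$, and put
$g(a)=e^{-2|a-x_0/2|^2}$. For $x\in M$,
$$
\int_Mg(a+x)g(a)\,da=e^{-|x|^2}\int_Me^{-|2a+x-x_0|^2}\,da .
$$
The left-hand side is positive definite on $M$. The right-hand side is a positive
multiple of $e^{-|x|^2}\theta_{2M}(x-x_0)$. It remains to let $M$ increase.
\end{proof}

\section{Main theorem}

A quadratic form $\varphi$ on $Y$ determines a real Hilbert space $H_\varphi$ and
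a continuous homomorphism $\iota_\varphi:Y\to H_\varphi$ such that
$\varphi(u,v)=\langle\iota_\varphi u,\iota_\varphi v\rangle$ and the subgroup
$\Lambda_\varphi=\iota_\varphi(Y)$ has dense linear span. The space $H_\varphi$
embeds in the space of continuous homomorphisms $Y\to\R$, so it is
finite-dimensional if $X$ is. We call $\varphi$ \emph{admissible} if
$$
\varphi(Au,v)=\varphi(u,Av),\qquad\varphi(y,Ay)\le0,\qquad u,v,y\in Y.
$$
By Lemma \ref{eq} below, these are exactly the forms of the Gaussian
distributions $\gamma_2$ that occur in Gaussian Heyde pairs
$(\gamma_1,\gamma_2)$.

\begin{theorem}\label{main}
Let $X$ be a second countable locally compact Abelian group, and let $\alpha$ be
a topological automorphism of $X$ satisfying $(\ref H)$. The following statements
are equivalent.

{\rm(i)} Every Heyde pair has the form
$\mu_j=\gamma_j*\omega_j*\lambda_j$, where $\gamma_j$ is Gaussian,
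$\omega_j\in\M(K)$ and $\lambda_j\in\M(G)$, $j=1,2$.

{\rm(ii)} For every admissible quadratic form $\varphi$ the subgroup
$\Lambda_\varphi$ is $\theta$-dense in $H_\varphi$.

\noindent If these statements hold and $X$ is finite-dimensional, then one can
take $\omega_1=\omega_2$.
\end{theorem}

We begin with two known results.

\begin{lemma}[{\cite[Lemma 16.1]{F08}}]\label{eq}
Distributions $\mu_j$ with nonvanishing characteristic functions $f_j$ form a
Heyde pair if and only if
\begin{equation}\label{E}
f_1(u+v)f_2(u+Av)=f_1(u-v)f_2(u-Av),\qquad u,v\in Y.
\end{equation}
\end{lemma}

\begin{lemma}[Cram\'er's theorem for groups, {\cite{F77}, \cite[\S\,4]{F08}}]
\label{cramer}
On a second countable locally compact Abelian group which does not contain $\T$,
all convolution factors of a Gaussian distribution are Gaussian.
\end{lemma}

From now on
$$
U_0=2Y,\qquad U_+=(I+A)Y,\qquad U_-=(I-A)Y.
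$$
The annihilators of $U_0$ and $U_+$ are $G$ and $K$. The next lemma does not use
(\ref H). Its first part is standard; compare \cite[\S\,2]{F22}.

\begin{lemma}\label{diff}
Let $f_1,f_2$ be the characteristic functions of a Heyde pair. Then
\begin{equation}\label{D}
D_aD_bD_cf_j=1,\qquad a\in\overline{U_0},\ b\in\overline{U_+},\
c\in\overline{U_-},\quad j=1,2.
\end{equation}
Moreover, $-\log|f_1f_2|$ is a quadratic form on the subgroup
$V=\overline{U_0}\cap\overline{U_+}$.
\end{lemma}

\begin{proof}
The translations of $(u,v)$ by $(k,k)$, $(-k,k)$, $(Ak,k)$ and $(-Ak,k)$ preserve
$u-v$, $u+v$, $u-Av$ and $u+Av$, respectively. Take successive multiplicative
differences of (\ref E) along the first, third and fourth translations, with
independent parameters $k_1,k_2,k_3$. Only $f_1(u+v)$ survives, and the steps are
$2k_1$, $(I+A)k_2$, $(I-A)k_3$. If we use the first three translations, only
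$f_2(u+Av)$ survives, and the steps are $(I+A)k_1$, $(A-I)k_2$, $2Ak_3$. By
continuity we get (\ref D).

Put $f=f_1f_2$. By (\ref E),
$$
\frac{f(u+v)}{f(u-v)}=\frac{f_2(u+v)}{f_2(u+Av)}\cdot\frac{f_2(u-Av)}{f_2(u-v)} .
$$
As a function of $u$, each factor on the right is a translate of
$D_{(I-A)v}f_2$. So (\ref D) gives $D_aD_bD_{2v}f=1$ for $a,b\in V$ and $v\in Y$.
Hence all third differences of $\psi=-\log|f|$ vanish on $V$. Since $\psi$ is
even and nonnegative and $\psi(0)=0$, it is a quadratic form on $V$.
\end{proof}

\begin{lemma}\label{split}
Assume statement {\rm(ii)} of Theorem \ref{main}. Let $(\mu_1,\mu_2)$ be a Heyde
pair with characteristic functions $f_j$, let $p$ be a polynomial with integer
coefficients, and put $W=p(A)Y$. Suppose that the functions $D_aD_yf_j$ are
constant for all $a\in W$, $y\in Y$, $j=1,2$. Then $\mu_j=\gamma_j*\pi_j$, where
$\gamma_j$ is Gaussian and $\hat\pi_j$ is $W$-invariant. If $X$ is
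finite-dimensional, then in addition the forms $q_j=-\log|\hat\gamma_j|$ satisfy
\begin{equation}\label{qq}
q_1(u,v)+q_2(u,Av)=0,\qquad u,v\in Y.
\end{equation}
\end{lemma}

\begin{proof}
The value of $D_aD_yf_j$ is
$$
\beta_j(a,y)=\frac{f_j(y+a)}{f_j(y)f_j(a)},\qquad a\in W,\ y\in Y.
$$
Since these differences are constant, $\beta_j$ is multiplicative in each
argument. Also $\overline{\beta_j(a,y)}=\beta_j(-a,-y)=\beta_j(a,y)$. So
$\beta_j$ is real, and it is positive for $a\in2W$. Write $|\beta_j|=e^{-2B_j}$.
Then $B_j$ is biadditive, and it is symmetric on $W\times W$. Taking $y=-a$ we
find $|f_j(a)|=e^{-B_j(a,a)}$. Thus $B_j(a,a)\ge0$ and
$$
|f_j(y+a)|=|f_j(y)|\exp\{-2B_j(a,y)-B_j(a,a)\},\qquad a\in W,\ y\in Y.
$$
Note that $AW=W$. Take absolute values in (\ref E). First replace $u$ by $u+a$
and compare with the original equation; then, separately, put $v=a$. We obtain
\begin{equation}\label{BB}
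B_1(a,y)=-B_2(a,Ay)=-B_2(Aa,y),\qquad a\in W,\ y\in Y.
\end{equation}
For $a,b\in W$ this gives $B_2(a,Ab)=-B_1(a,b)$ and $B_1(a,Ab)=-B_2(Aa,Ab)$. Both
right-hand sides are symmetric in $a,b$ and nonpositive for $a=b$. Therefore
$$
\varphi_j(y)=B_j(2p(A)y,2p(A)y)=-\log|f_j(2p(A)y)|
$$
are admissible quadratic forms. The formula
$\iota_j(2p(A)y)=\iota_{\varphi_j}y$ defines a homomorphism
$\iota_j:2W\to H_{\varphi_j}$ with $|\iota_ja|^2=B_j(a,a)$. By (ii) its image is
$\theta$-dense.

Since $\beta_j>0$ on $2W\times Y$, the function $f_j/|f_j|$ is a character of
$\overline{2W}$. Extend it to a character $(x_j,\cdot)$ of $Y$. Theorem
\ref{fact} applies to $(-x_j,y)f_j(y)$ and the subgroup $2W$. It gives
$$
f_j(y)=(x_j,y)e^{-q_j(y)}h_j(y),\qquad q_j(y)=|J_jy|^2,
$$
where $J_j:Y\to H_{\varphi_j}$ is a homomorphism and $h_j$ is positive definite.
Here $q_j(a,y)=B_j(a,y)$ for $a\in2W$, and hence for $a\in W$. Since $|h_j|\le1$,
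we have $q_j\le-\log|f_j|$. So $J_j$ is continuous at zero, and $q_j$ and $h_j$
are continuous.

For $a\in W$ we have $|h_j(a)|=|f_j(a)|e^{B_j(a,a)}=1$. Hence the positive
definite function $h_j$ is a character on $\overline W$. After changing $x_j$ we
may assume that $h_j=1$ on $W$, and then $h_j$ is $W$-invariant. By Bochner's
theorem, $h_j=\hat\pi_j$ for a distribution $\pi_j$. This proves the first
assertion.

Let $X$ be finite-dimensional. Then $J_j(W)$ spans $H_{\varphi_j}$. Given
$u\in Y$, write $J_2u=\sum c_iJ_2a_i$ with $a_i\in W$, $c_i\in\R$. For $b\in W$,
(\ref{BB}) gives
$$
\Bigl\langle J_1b,J_1u-\sum c_iJ_1a_i\Bigr\rangle
=-\Bigl\langle J_2Ab,J_2u-\sum c_iJ_2a_i\Bigr\rangle=0 .
$$
So $J_1u=\sum c_iJ_1a_i$. Using (\ref{BB}) again, we get
$$
q_1(u,v)=\sum c_iB_1(a_i,v)=-\sum c_iB_2(a_i,Av)=-q_2(u,Av).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The sum of any two of $U_0,U_+,U_-$ equals $U_0+U_+$. Its annihilator is
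$K\cap G=\{0\}$, so it is dense in $Y$. Put $L=\Ker(I-\alpha)$. Then
$L\cap G=K\cap G$, so $L$ has no elements of order 2. Hence $L$ does not contain
$\T$, and $4Y+U_-$ is dense in $Y$.

Item 1 proves that (i) implies (ii), items 2--5 prove the converse, and item 6
treats the last assertion.

\medskip

1. Let $\varphi$ be admissible, with $\Lambda_\varphi$ not $\theta$-dense. By
Proposition \ref{bad}(a), after multiplying $\varphi$ by a positive constant we
may assume that $\theta_{2\Lambda_\varphi}(\iota_\varphi y_0)<1$ for some
$y_0\in Y$. Put
$$
h(y)=\frac{\theta_{2\Lambda_\varphi}(\iota_\varphi(y-y_0))}
{\theta_{2\Lambda_\varphi}(\iota_\varphi y_0)},\qquad
f_1(y)=e^{\varphi(y,Ay)},\qquad f_2(y)=e^{-\varphi(y)}h(y).
$$
The function $h$ is positive, continuous and $U_0$-invariant, with $h(0)=1$ and
$h(y_0)>1$. The function $f_1$ is the characteristic function of a Gaussian
distribution $\mu_1$. By Proposition \ref{bad}(b) and Bochner's theorem, $f_2$ is
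the characteristic function of a distribution $\mu_2$. Equation (\ref E) holds
because $\varphi$ is admissible and $h(u+Av)=h(u-Av)$. So $(\mu_1,\mu_2)$ is a
Heyde pair.

Suppose that $\mu_2=\gamma*\omega*\lambda$ as in (i), and let
$|\hat\gamma|=e^{-q}$. On $2U_+$ we have $\hat\omega=\hat\lambda=h=1$. So
$q=\varphi$ on $2U_+$, and hence on $U_+$. Therefore $h=|\hat\lambda|\le1$ on
$U_+$. Since $h$ is continuous and $U_0$-invariant, $h\le1$ on $Y$. This
contradicts $h(y_0)>1$.

\medskip

2. Assume (ii), and let $(\mu_1,\mu_2)$ be a Heyde pair with characteristic
functions $f_j$. We shall use two observations on a continuous function $f$
without zeros which satisfies (\ref D).
\begin{itemize}
\item[(A)] If $a$ lies in two of the subgroups $U_0,U_+,U_-$ and $y$ lies in the
third, then $D_aD_yf$ is constant. Indeed, by (\ref D) it is invariant under each
of the first two subgroups, and their sum is dense.
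\item[(B)] For fixed $a$, the set of $y$ for which $D_aD_yf$ is constant is a
closed subgroup of $Y$.
\end{itemize}
An element $a\in2(I-A^2)Y$ lies in all three subgroups. By (A) and (B),
$D_aD_yf_j$ is constant for every $y\in Y$. Lemma \ref{split} now gives
$$
\mu_j=\gamma_j'*\pi_j',\qquad\gamma'_j\ \text{Gaussian},\qquad
\pi_j'\in\M\bigl(\Ker2(I-\alpha^2)\bigr).
$$

3. Put $W=2(I+A)Y$, and let $\tau_j$ be the image of $\pi_j'$ under
$2(I+\alpha)$. Then $\tau_j\in\M(L)$. The distribution
$\tau_1*\bar\tau_1*\tau_2*\bar\tau_2$ has the characteristic function
$|\hat\pi_1'\hat\pi_2'|^2(2(I+A)y)$. Since $W\subset V$, Lemma \ref{diff} shows
that minus its logarithm is a difference of two quadratic forms. This difference
is nonnegative, so it is a quadratic form. Thus
$\tau_1*\bar\tau_1*\tau_2*\bar\tau_2$ is a Gaussian distribution on $L$. By Lemma
\ref{cramer}, both $\tau_j$ are Gaussian.

It follows that for $a,b\in W$ the function $D_aD_bf_j$ is constant on $W$. By
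(\ref D) it is also $U_-$-invariant. The subgroup $W+U_-$ contains $4Y+U_-$, so
it is dense, and $D_aD_bf_j$ is constant on $Y$. For $a\in W$ and $y\in U_-$ the
function $D_aD_yf_j$ is constant by (A). By (B), $D_aD_yf_j$ is therefore
constant for all $a\in W$ and $y\in Y$. A second application of Lemma \ref{split}
gives
\begin{equation}\label{second}
\mu_j=\gamma_j*\pi_j,\qquad\gamma_j\ \text{Gaussian},\qquad
\hat\pi_j\ \text{invariant under }W=2(I+A)Y.
\end{equation}

4. Fix $j$ and put $h=\hat\pi_j$. We prove that
\begin{equation}\label{indep}
h(a+b)=h(a)h(b),\qquad a\in U_0,\ b\in U_+ .
\end{equation}
The function $h=f_j/\hat\gamma_j$ satisfies (\ref D). Let $a\in U_0$. Then
$D_aD_bh$ is constant for $b\in(I-A^2)Y$ by (A), and it equals 1 for $b\in W$.
The subgroup $(I-A^2)Y+W=(I+A)(U_-+U_0)$ is dense in $U_+$. So by (B), $D_aD_bh$
is constant for all $b\in U_+$.

Consequently $\beta(a,b)=h(a+b)/(h(a)h(b))$ is continuous and multiplicative in
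each argument on $U_0\times U_+$. By the $W$-invariance of $h$ we have
$\beta(a,b)=1$ for $a\in W$, and $\beta(2a,b)=\beta(a,2b)=1$ for $a\in U_0$. The
subgroup $2U_0+W=2(U_0+U_+)$ is dense in $U_0$. Hence $\beta\equiv1$, which is
(\ref{indep}).

\medskip

5. Let $\eta$ be a random variable with distribution $\pi_j$. By (\ref{indep}),
$2\eta$ and $(I+\alpha)\eta$ are independent. By (\ref H), the homomorphism
$$
\kappa:X\to X\times X,\qquad\kappa x=(2x,(I+\alpha)x),
$$
is injective. Its image $S$ is a $\sigma$-compact subgroup, and $\kappa^{-1}$ is
Borel on $S$. The distribution of $\kappa\eta$ is a product measure concentrated
on $S$. By Fubini's theorem there is $(s_0,t_0)\in S$ such that almost surely
$(2\eta,t_0)\in S$ and $(s_0,(I+\alpha)\eta)\in S$. Hence
$$
\eta=\kappa^{-1}(s_0,t_0)+\kappa^{-1}(2\eta-s_0,\,0)
+\kappa^{-1}(0,\,(I+\alpha)\eta-t_0)
$$
almost surely. The last two terms are independent and take values in $K$ and $G$,
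respectively. Let $\omega_j$ and $\lambda_j$ be their distributions. Including
the constant term in $\gamma_j$, we obtain (i) from (\ref{second}).

\medskip

6. Let $X$ be finite-dimensional. By Lemma \ref{split}, the Gaussian factors in
(\ref{second}) can be chosen so that (\ref{qq}) holds. Substitute (\ref{form})
into (\ref E). The factors $\hat\lambda_j$ cancel, and
$\hat\omega_2(u\pm Av)=\hat\omega_2(u\mp v)$. So the function
$r=\hat\omega_1/\hat\omega_2$ satisfies $r(u+v)=r(u-v)(z,v)$ for some $z\in X$.
Taking $u=v$ we get $r(2v)=(z,v)$, and thus $r(y+2v)=r(y)r(2v)$. Also $r$ is
$U_+$-invariant. Since $U_0+U_+$ is dense, $r$ is multiplicative on $Y$. As
$r(-y)=\overline{r(y)}$, it is a character. Hence $\omega_1$ is a shift of
$\omega_2$, and this shift can be included in $\gamma_1$.
\end{proof}

\section{Heyde theorem and the tori contained in the group}

We now verify condition (ii) in concrete terms. We use Pontryagin's criterion: a
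countable torsion-free Abelian group is free if all its subgroups of finite rank
are free \cite[Theorem 19.1]{Fu}.

\begin{corollary}\label{notorus}
If $X$ does not contain $\T^2$ and $\alpha$ satisfies $(\ref H)$, then the Heyde
theorem holds for $(X,\alpha)$. In particular, if $X$ has no elements of order
$2$ and $\alpha$ is arbitrary, then every Heyde pair has the form
$\mu_j=\gamma_j*\omega_j$, where $\gamma_j$ is Gaussian and $\omega_j\in\M(K)$.
\end{corollary}

\begin{proof}
As observed in \cite{F24}, a circle $T\subset X$ must be $\alpha$-invariant,
since otherwise $T+\alpha T\cong\T^2$. Its element of order 2 then lies in
$K\cap G$. Hence $X$ does not contain $\T$. We show that in this case
$\Lambda_\varphi$ is dense in $H_\varphi$ for every quadratic form $\varphi$. The
corollary then follows from Proposition \ref{dense} and Theorem \ref{main}.

Let $E$ be the closed linear span of all lines through zero contained in
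$\overline{\Lambda_\varphi}$. Then $E\subset\overline{\Lambda_\varphi}$. Let $P$
be the orthogonal projection onto $E^\perp$. The group $P\Lambda_\varphi$ lies in
$\overline{\Lambda_\varphi}\cap E^\perp$. This closed subgroup contains no lines,
so it meets each finite-dimensional subspace in a discrete subgroup. Thus all
finite rank subgroups of $P\Lambda_\varphi$ are free.

The group $Y$ has an open subgroup $\R^m\times Y_0$ with $Y_0$ compact, and
$P\iota_\varphi$ vanishes on it. So $P\Lambda_\varphi$ is countable, and
therefore free. If it were nonzero, there would be a continuous epimorphism
$Y\to\Z$, whose adjoint would embed $\T$ in $X$. Hence
$\Lambda_\varphi\subset E$, and $H_\varphi=E=\overline{\Lambda_\varphi}$.
\end{proof}

Call a subgroup $T\subset X$ a \emph{negative torus} if $T\cong\T^n$ with
$1\le n<\infty$, $\alpha T=T$, and all eigenvalues of the integer matrix of
$\alpha|_T$ are real and negative.

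\begin{theorem}\label{findim}
Let $\alpha$ satisfy $(\ref H)$.

{\rm(a)} If $X$ contains a negative torus, the Heyde theorem fails for
$(X,\alpha)$.

{\rm(b)} If $X$ is finite-dimensional and contains no negative torus, then the
Heyde pairs are exactly the pairs $\mu_j=\gamma_j*\omega*\lambda_j$, where
$(\gamma_1,\gamma_2)$ is a Gaussian Heyde pair, and $\omega\in\M(K)$ and
$\lambda_j\in\M(G)$ have nonvanishing characteristic functions.
\end{theorem}

\begin{proof}
(a) Take a negative torus $T$ of the least dimension $n$. Restriction of
characters to $T$ is a continuous epimorphism $r:Y\to\Z^n$ with $rA=A_0r$ for an
integer matrix $A_0$. By minimality, the characteristic polynomial of $A_0$ is
irreducible over $\Q$. So $A_0$ has $n$ distinct negative eigenvalues. Give
$\R^n$ the inner product in which an eigenbasis of $A_0$ is orthonormal. Then
$\varphi(y)=|ry|^2$ is admissible, and $\Lambda_\varphi=\Z^n$ is not dense in
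$H_\varphi=\R^n$. It remains to apply Proposition \ref{dense} and Theorem
\ref{main}.

(b) Suppose that $\varphi$ is admissible and $\Lambda_\varphi$ is not dense in
the finite-dimensional space $H_\varphi$. If $\sum c_i\iota_\varphi y_i=0$, then
the symmetry of $\varphi(Au,v)$ shows that $\sum c_i\iota_\varphi Ay_i$ is
orthogonal to $\Lambda_\varphi$, and so is zero. Hence $A$ induces a linear
operator $A_\varphi$ on $H_\varphi$. It is symmetric and nonpositive, and it maps
$\Lambda_\varphi$ onto itself. So it is negative definite.

The group
$$
\Gamma=\{\ell\in H_\varphi:\langle\ell,\Lambda_\varphi\rangle\subset\Z\}
$$
is nonzero and discrete, and $A_\varphi\Gamma=\Gamma$. Let
$\ell_1,\dots,\ell_n$ be a basis of $\Gamma$, and put
$ry=(\langle\ell_i,\iota_\varphi y\rangle)_{i=1}^n$. By duality,
$\overline{\Lambda_\varphi}=\{x:\langle\Gamma,x\rangle\subset\Z\}$, so $r$ maps
$Y$ onto $\Z^n$. Moreover $rA=A_0r$, where the eigenvalues of the unimodular
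matrix $A_0$ are eigenvalues of $A_\varphi$. The adjoint of $r$ therefore maps
$\T^n$ onto a negative torus in $X$, contrary to the assumption.

Thus (ii) holds, and Theorem \ref{main} gives the representation with a common
$\omega$. The factors $\hat\omega$ and $\hat\lambda_j$ cancel in (\ref E). So
such a pair $(\mu_1,\mu_2)$ is a Heyde pair exactly when $(\gamma_1,\gamma_2)$
is.
\end{proof}

For example, on $\T^2$ condition (\ref{K0}) means that $\det(I+\alpha)=\pm1$.
Among such automorphisms the Heyde theorem fails exactly for those with
determinant $1$ and trace $-3$. These are the automorphisms used in \cite{F24}.

The next theorem answers the question posed in \cite{F23}. Its ``if'' part is
\cite[Theorem 2.1]{F24}.

\begin{theorem}\label{problem}
The Heyde theorem holds for all topological automorphisms of $X$ satisfying
$(\ref{K0})$ if and only if either $X$ does not contain $\T^2$, or $X$ has no
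such automorphisms.
\end{theorem}

\begin{proof}
The ``if'' part is contained in Corollary \ref{notorus}. Suppose that $X$
contains $\T^2$ and that some $\alpha$ satisfies (\ref{K0}). By Theorem
\ref{findim}(a), it suffices to find an automorphism of $X$ which satisfies
(\ref{K0}) and has a negative torus.

The polynomials $t^2+3t+1$ and $t^3+6t^2+5t+1$ have only negative real roots, and
their values at $0$ and $-1$ are $\pm1$. Hence for each integer $n\ge2$ a block
sum of their companion matrices defines an automorphism $\alpha_n$ of $\T^n$
which satisfies (\ref{K0}) and has only negative eigenvalues.

Let $T$ be the closed subgroup generated by all circles in $X$. It is compact,
because it lies in the maximal compact subgroup of the connected component of
zero. Its character group is countable and is separated by homomorphisms into
$\Z$. So it is free by Pontryagin's criterion, and $T\cong\T^n$ with
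$2\le n\le\aleph_0$. A torus is a topological direct factor \cite[(25.31)]{HR},
so $X\cong\T^n\times(X/T)$.

If $n=\aleph_0$, then $X\cong\T^2\times X$, and we take $\alpha_2\times\alpha$.
Let $n<\infty$. We have $\alpha T=T$, and $I+\alpha$ is injective on $T$, hence
bijective on $T$. If $(I+\alpha)x\in T$, then $(I+\alpha)x=(I+\alpha)x'$ with
$x'\in T$, and so $x=x'\in T$. Thus the automorphism $\alpha'$ induced on $X/T$
satisfies (\ref{K0}), and we take $\alpha_n\times\alpha'$.
\end{proof}

We turn to the role of condition (\ref H).

\begin{remark}\label{sharp}
Suppose that there is a nonzero continuous homomorphism $\ell:Y\to\R$ with
$\ell(Ay)=a\ell(y)$, where $a<0$ and $a\ne-1$. Then (\ref H) is \emph{necessary}
for the Heyde theorem. To see this we transfer to $X$ the example on the product
of $\R$ and the group of order 2 given in \cite[Remark 3.1]{F23}. Let
$0\ne g\in K\cap G$, $\sigma_1=-a$, $\sigma_2=1$, and put
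$$
f_j(y)=\begin{cases}e^{-2\sigma_j\ell(y)^2},&(g,y)=1,\\
\frac12e^{-\sigma_j\ell(y)^2},&(g,y)=-1.\end{cases}
$$
These functions are positive definite, because the density on $\R$ with Fourier
transform $e^{-2\sigma s^2}$ is at least one half of the density with Fourier
transform $e^{-\sigma s^2}$. They satisfy (\ref E), since $\alpha g=g$ and
$\sigma_1+a\sigma_2=0$. Choose $b\in2U_+$ with $\ell(b)\ne0$. A representation
(\ref{form}) would make $D_bD_bf_2$ constant. But this function takes the two
values $e^{-4\ell(b)^2}$ and $e^{-2\ell(b)^2}$.
\end{remark}

Without (\ref H) the Heyde theorem survives modulo the closure of $K+G$.

\begin{proposition}\label{anyalpha}
Suppose that $X$ does not contain $\T$, and let $\alpha$ be an arbitrary
topological automorphism of $X$. Put $N=\overline{K+G}$. Then for every Heyde pair
the images of $\mu_1$ and $\mu_2$ in $X/N$ are Gaussian.
\end{proposition}

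\begin{proof}
The character group of $X/N$ is $V=\overline{U_0}\cap\overline{U_+}$. By Lemma
\ref{diff}, the image of $\mu_1*\bar\mu_1*\mu_2*\bar\mu_2$ in $X/N$ is Gaussian.
The endomorphism $2(I+\alpha)$ induces a continuous homomorphism $X/N\to X$. Its
kernel is annihilated by 2, because $2(I+\alpha)x=0$ implies $2x\in K$. So a
circle in $X/N$ would be mapped onto a circle in $X$. Hence $X/N$ does not
contain $\T$, and Lemma \ref{cramer} applies.
\end{proof}

\begin{remark}\label{infdim}
Finite dimension is essential in Theorem \ref{findim}(b), both for the criterion
and for the equality $\omega_1=\omega_2$. Both examples use the moments of a
log-normal law, which go back to Stieltjes' indeterminate moment problem.

Let $R=\Q[s,s^{-1}]$ with the discrete topology, let $q=100$, and let $m$ be the
linear functional on $R$ with $m(s^k)=q^{k^2}$. For $y=\sum y_ks^k$ put
$P(y)=m(y^2)$ and $P'(y)=m(sy^2)$. We have $(k+l)^2=2k^2+2l^2-(k-l)^2$, and the
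same identity holds with $k+\frac12$, $l+\frac12$ in place of $k,l$. Since
$\sum_{n\ne0}q^{-n^2}<0.03$, it follows that
$$
P(y)\ge0.97\sum q^{4k^2}y_k^2,\qquad P'(y)\ge0.97\sum q^{(2k+1)^2}y_k^2 .
$$
By the Cauchy--Schwarz inequality,
\begin{equation}\label{PP}
P(y)\ge\tfrac34\Bigl(\sum|y_k|\Bigr)^2,\qquad
P'(y)\ge\tfrac{17}4\Bigl(\sum|y_k|\Bigr)^2 .
\end{equation}

(a) \emph{The Heyde theorem can fail in the absence of negative tori.} Let
$\zeta=e^{2\pi i/3}$, $Y=\{y\in R:y(\zeta)\in\Z[\zeta]\}$ and $Ay=-sy$. The
kernel of the map $y\mapsto y(\zeta)$ is divisible, and $1-\zeta$ is invertible
in $\Z[\zeta]/2\Z[\zeta]$. So $U_0+U_+=Y$, and (\ref H) holds. All circles of $X$
lie in the torus dual to $\Z[\zeta]$, on which $\alpha$ has the eigenvalues
$-\zeta$ and $-\bar\zeta$. Hence there is no negative torus. On the other hand,
$P$ is admissible. By (\ref{PP}), the nonzero integer-valued homomorphism
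$2\operatorname{Re}y(\zeta)$ is given by a vector of $H_P$. By Proposition
\ref{dense}, condition (ii) fails.

(b) \emph{The factors $\omega_1,\omega_2$ cannot always be taken equal, even if
$X$ has no elements of order $2$.} Let $Y=R\times R$ and
$A(y,y')=(-sy,-s^{-1}y')$. Put
$$
\Phi_1(y,y')=P'(y)+P(y'),\qquad\Phi_2(y,y')=P(y)+P'(y').
$$
The functions $e^{-\Phi_j}$ satisfy (\ref E). With $r=4$ and
$\varepsilon=\frac12e^{-9r^2/4}$, define on $\R^2$ the function
$$
g(t_1,t_2)=\frac{1+\varepsilon e^{(t_1^2+t_2^2)/4}\cosh(2rt_1)\cosh(2rt_2)}
{1+\varepsilon} .
$$
For $0<c'<c$, the inverse Fourier transform of $e^{-c't^2}\cosh2rt$ is bounded in
modulus by $(c/c')^{1/2}e^{r^2/c'}$ times that of $e^{-ct^2}$. Apply this with
$(c,c')=(\frac{17}4,4)$ and $(\frac34,\frac12)$. It shows that
$e^{-(17t_1^2+3t_2^2)/4}g$ and $e^{-(3t_1^2+17t_2^2)/4}g$ are positive definite.
By (\ref{PP}), the functions
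$$
f_j(y,y')=e^{-\Phi_j(y,y')}g(y(1),y'(1))
$$
are then characteristic functions. Their common factor $g(y(1),y'(1))$ is
$U_+$-invariant, so they define a Heyde pair $(\mu_1,\mu_2)$.

Suppose that $\mu_j=\gamma_j*\omega$ with $\gamma_j$ Gaussian. Then
$|\hat\omega|=g(y(1),y'(1))e^{-Q(y,y')}$, where
$Q=\Phi_j+\log|\hat\gamma_j|$ for both $j=1,2$. So $Q$ satisfies the
parallelogram law, $Q\le\Phi_1$ and $Q\le\Phi_2$. Evaluating $|\hat\omega|\le1$
at the pairs of constant polynomials $(r,\pm r)$, we get
$$
\log\bigl(g(r,r)g(r,-r)\bigr)\le2Q(r,0)+2Q(0,r)\le2\Phi_2(r,0)+2\Phi_1(0,r)=4r^2 .
$$
But $g(r,\pm r)\ge\frac1{16}e^{9r^2/4}$. This gives $e^{r^2/2}\le256$, which is
false for $r=4$.
\end{remark}

Theorem \ref{main} decides the validity of the Heyde theorem whenever (\ref H)
holds. When it does not, we have only Remark \ref{sharp} and Proposition
\ref{anyalpha}, and the following question remains open.

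\medskip

\noindent{\bf Problem} \ {\it Describe all Heyde pairs when $X$ does not contain
$\T$ and $\Ker(I+\alpha)$ has elements of order $2$.}

\end{document}
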